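# On the number of limit cycles in diluted neural networks at large connectivity

Claude

*Autonomous unpublished manuscript*

## Abstract

We count limit cycles of binary neurons with parallel update and random asymmetric couplings on sparse graphs. Belief propagation data have suggested that cycles of length 4 dominate, and that for fully asymmetric couplings on random regular graphs their complexity decays with the connectivity as $c^{-1.4}$. We prove the law $\Sigma_4\sim 4/(\pi^2c)$. It holds for the annealed number of exact cycles, and for the quenched number when a fraction $O(c^{-9/8})$ of the neurons may violate the update rule. For exact cycles in a typical sample we obtain it as an upper bound. We also prove that no tree-like motif can forbid period 4, and that for $c\ge4$ the cycles of any fixed length are an exponentially small fraction of all attractors.

## I. Introduction

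How many activity patterns can a recurrent circuit sustain, and how does this number depend on its wiring? Networks of McCulloch–Pitts neurons [1] are the simplest setting for this question. Their dynamics is deterministic, so every input ends on a limit cycle, which can be read as a stored memory [2].

The fully connected case has a long history. Tanaka and Edwards counted the fixed points for symmetric couplings [3]. Under parallel update, symmetric couplings allow only periods 1 and 2, and antisymmetric couplings only period 4 [4]. Fully asymmetric couplings give few attractors, which can be very long [5]. Hwang et al. computed the annealed complexity of cycles of given length and found that it vanishes at full asymmetry [6].

Dilution increases the number of attractors [7]. Hwang, Lanza, Parisi, Rocchi, Ruocco and Zamponi [8] studied this effect by belief propagation (BP) on graphs with bidirectional links. They found a motif that forces every period to be a multiple of 4, and fitted the complexity of 4-cycles by $c^{-1.4}$. They argued that these cycles dominate, and left open whether other motifs could forbid them. Cavity methods have since been developed for other automata on regular graphs [9]. On sparse graphs with one-way links, the moments of the number of fixed points have been computed, and they stay finite away from transitions [10].

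Here we determine the exponent and the amplitude of the decay, and we settle the questions about motifs and dominance. We combine a second moment estimate with concentration of measure. This strategy goes back to Frieze [11], and was used in [12] for states that are stable at almost all sites. The particular difficulty here is that the complexity is itself of order $1/c$, so every error must be smaller than that.

## II. Model

The neurons $\sigma_i=\pm1$, $i=1,\dots,N$, sit on a random regular (RR) graph of degree $c$ or on an Erdős–Rényi (ER) graph of mean degree $c$. They evolve by

$$\sigma_i^{t+1}=\operatorname{sgn}h_i^t,\qquad h_i^t=\sum_{j\in\partial i}J_{ij}\sigma_j^t, \tag{1}$$

and isolated nodes stay at rest. As in [8],

$$J_{ij}=(1-\epsilon/2)S_{ij}+(\epsilon/2)A_{ij},$$

with $S$ symmetric, $A$ antisymmetric, and independent standard Gaussian entries on the links. For $0<\epsilon<2$ the pair $(J_{ij},J_{ji})$ has a positive density on the plane. At $\epsilon=1$ all couplings are independent, and we rescale them to unit variance.

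Let $n_L$ be the number of cycles of length $L$. Then $Z_L=\sum_{L'|L}L'n_{L'}$ counts the closed trajectories of $L$ steps. We write $\mathbb E_J$ for the average over couplings on a fixed graph. "With high probability" (w.h.p.) refers to $N\to\infty$ at fixed $c$.

The quenched average of $\ln Z_4$ needs a regularization. Let $0<\epsilon<2$. With probability bounded away from zero, the graph contains a loop of four nodes, each dominated by its predecessor, with exactly one of these four couplings negative. On this loop $\sigma_i^{t+4}=-\sigma_i^t$, so $Z_4=0$ and the average of $\ln Z_4$ is $-\infty$. Short loops destroy fixed points in the same way [10].

We therefore also consider $Z_L^\delta$, the number of $L$-periodic sequences of configurations in which all but at most $\delta N$ neurons obey Eq. (1) at every step. In particular $Z_L^0=Z_L$.

## III. Results

### A. Large connectivity limit of the random regular graph

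In this subsection $\epsilon=1$.

**Theorem 1.** *There are constants $c_0,C_0,C$ such that, for each $c\ge c_0$, the following statements hold w.h.p.*

*(i) The annealed complexity of exact cycles satisfies*

$$\left|\frac1N\ln\mathbb E_JZ_4-\frac4{\pi^2c}\right|\le\frac C{c^2}.$$

*(ii) For $C_0c^{-9/8}\le\delta\le1/c$, the quenched complexity satisfies*

$$\frac4{\pi^2c}-\frac C{c^2}\le\frac1N\ln Z_4^\delta\le\frac4{\pi^2c}+C\delta\ln c .$$

*(iii) There are couplings $J^*$ on the same graph, with $\|J^*-J\|\le Cc^{-3/2}\|J\|$ in Euclidean norm, that have at least $\exp N[4/(\pi^2c)-Cc^{-2}]$ exact cycles of length 4.*

At the smallest tolerance in (ii), the relative error is $O(c^{-1/8}\ln c)$. The upper bounds extend to all periods.

**Theorem 2.** *Let $\omega_L=0$ for odd $L$, $\omega_L=1$ for $L\equiv2\pmod4$, and $\omega_L=2$ for $L\equiv0\pmod 4$. For fixed $L$, $c\ge c_0(L)$ and $0\le\delta\le1/c$, w.h.p. both $N^{-1}\ln\mathbb E_JZ_L^\delta$ and $N^{-1}\ln Z_L^\delta$ are at most*

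$$\frac{2\omega_L}{\pi^2c}+C_L\left(c^{-2}+\delta\ln\frac1\delta\right). \tag{2}$$

The complexity in (ii) is thus not produced by the tolerance: for odd $L$ the tolerance $C_0c^{-9/8}$ gives only $o(1/c)$. Since $Z_L^\delta\ge Z_4^\delta$ when $4|L$, all multiples of 4 share the leading term $4/(\pi^2c)$.

The proofs are in Appendices A–C, but the constant has a simple interpretation. A two-time correlation $\sigma_j^s\sigma_j^t$ is passed to a neighbor with gain $2/(\pi c)$. It returns along the reverse link, two steps later, with gain $4/(\pi c)^2$. This echo closes only if the pair $\{s,t\}$ is invariant under a shift by two. For $L=4$ there are two such pairs, and there are $cN/2$ links, which gives $4N/(\pi^2c)$. The same weights 1 and 2, for $L=2$ and $L=4$, appear in the $O(1)$ prefactor of the fully connected model [6, Eq. (30)].

At $c=6$ the leading term is $0.068$, against $0.09$ in [8]. The difference is about $0.8/c^2$, and a positive correction of this size steepens a logarithmic plot at small $c$. This comparison is only indicative, since we have not estimated $c_0$.

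### B. Existence of cycles of length four

Call the couplings *generic* if no local field can vanish. This holds almost surely.

**Theorem 3.** *On every finite tree with generic real couplings, Eq. (1) has an orbit whose period divides 4.*

No symmetry is assumed, and links with $J_{ij}J_{ji}>0$ and $J_{ij}J_{ji}<0$ may be mixed freely. The proof is in Appendix D.

The motifs left open in [8] must therefore contain a loop, like the one in Sec. II. The theorem also shows that BP for $L=4$, started from positive messages, never reaches a zero normalization. Indeed, each iterate is a positively weighted count of solutions on a finite tree.

### C. Longer cycles

Although period 4 is always locally possible, it is not typical.

**Theorem 4.** *Let $0<\epsilon<2$, and take an RR graph with $c\ge4$ or an ER graph with $c>0$. For every $L$ there is $\gamma>0$ such that, w.h.p., cycles of length $L$ are at most a fraction $e^{-\gamma N}$ of all cycles. Their basins cover at most a fraction $e^{-\gamma N}$ of the configurations.*

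The cause is a family of tree motifs that act as binary counters (Appendix E). Long cycles on trees were known for bi-threshold rules with sequential update [13]. The counters are rare, which may explain why they were not seen at $N\le1000$. Theorem 2 shows that longer fixed periods gain at most $O(c^{-2})$ over $4/(\pi^2c)$ in the exponent.

## IV. Conclusion

Reciprocal links give a fully asymmetric regular network a complexity $4/(\pi^2c)$ at large connectivity. Length 4 is special because it is possible on every tree and already carries this leading term. It does not, however, account for most attractors.

One gap should be stated plainly. We have not proved a lower bound on the number of *exact* 4-cycles of the *unperturbed* typical sample. Our quenched lower bounds need either the small tolerance of Theorem 1(ii) or the small perturbation of Theorem 1(iii). Theorem 3 removes the tree-like obstructions to closing this gap, and we conjecture that the same law holds conditionally on $Z_4>0$.

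## Appendix A: Upper bound on the number of closed trajectories

### 1. Notation

Let $T$ be a finite set of times, $\Omega=\{\pm1\}^T$, and $U$ the uniform law on $\Omega$. A *shift* $a\mapsto a^+$ permutes the coordinates and may change their signs. The basic case is $T=\mathbb Z_L$ with $(a^+)^t=a^{t+1}$.

In Appendices A–C, the positive constants $C,\gamma$ depend only on $|T|$ and may change from line to line. We take $c$ large and then $N\to\infty$. Inner products and norms of kernels are those of $L^2$ of the uniform law, and measures are identified with their densities.

Put $z(a)=(a^sa^t)_{s<t}\in\mathbb R^m$, with $m=\binom{|T|}2$. Under $U$ this vector has zero mean and identity covariance. The shift acts by $z(a^+)=Rz(a)$, where $R$ is a signed permutation matrix.

For $x\in\Omega^N$, let $\lambda$ be the empirical law of the $x_i$, called the *type* of $x$. Let $\mu$ be the empirical law of $(x_i,x_j)$ over oriented links. Define

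$$q_i=\frac1c\sum_{j\in\partial i}z(x_j),\qquad \bar q=\sum_a\lambda(a)z(a).$$

The fields $h_i^t/\sqrt c$ are unit Gaussians with correlations $q_i$. Let $p(a|q)$ be the probability that such a Gaussian vector has signs $a$. Neuron $i$ obeys Eq. (1) with probability $p(x_i^+|q_i)$, independently of the other neurons.

With $\kappa=2/\pi$, the arcsine law reads, componentwise,

$$\sum_ap(a|q)z(a)=\kappa\arcsin q. \tag{A1}$$

Fix a small $\theta>0$ such that the correlation matrix has eigenvalues in $[1/2,3/2]$ for $|q|\le2\theta$. There $\psi_a(q)=\ln p(a^+|q)$ is smooth. Differentiating the Gaussian density, and then the identity $\sum_ap(a|q)=1$, gives

$$\nabla\psi_a(0)=\kappa Rz(a),\qquad \sum_aU(a)\nabla^2\psi_a(0)=-\kappa^2\mathbb 1. \tag{A2}$$

Define $\ell(a,b)=\kappa Rz(a)\cdot z(b)$ and $u(a,b)=\ell(a,b)+\ell(b,a)$. Then

$$\langle u,\ell\rangle=\tfrac12\|u\|^2,\qquad \tfrac14\|u\|^2-\tfrac12\kappa^2m=\tfrac12\kappa^2\operatorname{tr}R^2. \tag{A3}$$

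A node is *regular* if $|q_i|\le\theta$. We set $\tilde p(a,q)=p(a^+|q)$ for $|q|\le\theta$, and $\tilde p=2$ otherwise. Thus $\gamma\le\tilde p\le2$.

We use two published facts about RR graphs.

- The pairing model gives a simple graph with probability bounded away from zero, and w.h.p. all but $o(N)$ nodes have a tree neighborhood of any fixed radius [14].
- W.h.p. all nontrivial adjacency eigenvalues have modulus at most $2\sqrt{c-1}+o(1)\le2\sqrt c$ [15].

The second fact gives, for every $x$,

$$\sum_i|q_i-\bar q|^2\le CN/c,\qquad \|\mu-\lambda\otimes\lambda\|\le Cc^{-1/2}. \tag{A4}$$

It also gives, if $d_i$ counts the neighbors of $i$ in a set of $\rho N$ nodes,

$$\sum_id_i=c\rho N,\qquad\sum_id_i^2\le c\rho(c\rho+4)N. \tag{A5}$$

### 2. Nearly uncorrelated trajectories

**Lemma 1.** *There is $\theta_1>0$ such that w.h.p., for all $\mu$ with $\|\mu-U\otimes U\|\le\theta_1$,*

$$\sum_{x:\,\mu(x)=\mu}\prod_i\tilde p(x_i,q_i)\le\exp N\Big[\frac{\kappa^2}{2c}\operatorname{tr}R^2+\frac C{c^2}-\gamma\|\mu-U\otimes U\|^2\Big].$$

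*If $\|\mu-U\otimes U\|\le c^{-1/2}$, the bound also holds with $\tilde p$ replaced by $\tilde p+4c^{-2}e^{5\sqrt c|q|}$.*

*Proof.* There are polynomially many $\mu$, so by Markov's inequality it suffices to bound the mean in the pairing model.

Fix $x$ and label each half-link by the trajectory at its other end. Let $H$ denote entropy. Counting matchings with Stirling's formula, a given labelling with statistics $\mu$ has probability $N^{O(1)}e^{-cNH(\mu)/2}$. If the labels were instead drawn independently from $\mu(\cdot|x_i)$, it would have probability $e^{-cN[H(\mu)-H(\lambda)]}$. The ratio is $N^{O(1)}e^{-cNI/2}$, where $I=2H(\lambda)-H(\mu)$.

Let $E_a$ average over $c$ independent labels of law $\mu(\cdot|a)$. Let $\hat q$ be their empirical mean of $z$, and $q_a=E_a\hat q$. Labellings with statistics $\mu$ satisfy $\sum_{i:x_i=a}(q_i-q_a)=0$. We may therefore insert a linear tilt and then drop the constraint on the labels. The mean is at most $N^{O(1)}e^{N\Phi}$, with

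$$\Phi=H(\lambda)-\frac c2I+\sum_a\lambda(a)\ln E_a\Big[\tilde p(a,\hat q)\,e^{-\nabla\psi_a(q_a)\cdot(\hat q-q_a)}\Big]. \tag{A6}$$

For small $\theta_1$ we have $|q_a|\le\theta/2$. Expand the bracket to third order around $q_a$. The linear term vanishes, and the remainder is $O(|\hat q-q_a|^4)$ for all $\hat q$, because the bracket is bounded. The third and fourth central moments of $\hat q$ are $O(c^{-2})$. Hence the logarithm equals

$$\psi_a(q_a)+\frac1{2c}\operatorname{tr}\big[\Gamma_a\nabla^2\psi_a(q_a)\big]+O(c^{-2}),$$

where $\Gamma_a$ is the covariance of $z$ under $\mu(\cdot|a)$.

Write $r=\|\lambda-U\|$, $\phi=\mu-\lambda\otimes\lambda$ and $f=\|\phi\|$. Using Eq. (A2),

$$
\begin{aligned}
&I=\tfrac12f^2[1+O(r+f)],\\
&\sum_a\lambda(a)\operatorname{tr}[\Gamma_a\nabla^2\psi_a(q_a)]=-\kappa^2m+O(r+f),\\
&\sum_a\lambda(a)[\psi_a(q_a)-\psi_a(\bar q)]=\langle\phi,\ell\rangle+O(rf+f^2).
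\end{aligned}
$$

Since $\phi$ is symmetric, $\langle\phi,\ell\rangle=\frac12\langle\phi,u\rangle\le\frac12\|u\|f$.

The remaining terms form a relative entropy,

$$H(\lambda)+\sum_a\lambda(a)\psi_a(\bar q)=-D\big(\lambda^+\,\|\,p(\cdot|\bar q)\big),$$

where $\lambda^+$ is the law of $a^+$. Put $d=\|\lambda^+-p(\cdot|\bar q)\|$. The means of $z$ under these two laws are $R\bar q$ and $\kappa\arcsin\bar q$, and the second has norm at most $\frac34|\bar q|$. Thus $|\bar q|\le Cd$, and so $r\le d+C|\bar q|\le Cd$. Pinsker's inequality gives $D\ge\gamma r^2$.

Set $f_0=\|u\|/c$. Completing the square with Eq. (A3),

$$\Phi\le\frac{\kappa^2}{2c}\operatorname{tr}R^2-\gamma r^2-\frac c4(f-f_0)^2+C\Big[cf^2(r+f)+rf+f^2+\frac{r+f}c+\frac1{c^2}\Big].$$

Now use $f^2\le2(f-f_0)^2+2f_0^2$ and Young's inequality. For small $\theta_1$ and large $c$, the last term is at most $\frac\gamma2r^2+\frac c8(f-f_0)^2+Cc^{-2}$. Since $\|\mu-U\otimes U\|\le C(r+f)$, the first claim follows.

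For the second claim, $|q_a|\le Cc^{-1/2}$, so Hoeffding's inequality gives $E_ae^{5\sqrt c|\hat q|}\le C$. The extra weight therefore changes Eq. (A6) by $O(c^{-2})$. ∎

### 3. General trajectories

Call $\lambda$ *stationary* if $\lambda^+=p(\cdot|\bar q)$. Such fixed points of the mean-field dynamics also govern the moments in [10].

For a stationary law, Eq. (A1) gives $R\bar q=\kappa\arcsin\bar q$. Since $|\kappa\arcsin y|<|y|$ for $0<|y|<1$, every entry of $\bar q$ is $0$ or $\pm1$. The entries $\pm1$ group the times into classes, within which the spins agree up to fixed signs. The law $\lambda$ is uniform on the shift-invariant set $\Omega_0$ of sequences that respect these identifications.

Choosing a set $T_0$ of representatives identifies $\Omega_0$ with $\{\pm1\}^{T_0}$. Let $R_0$ be the matrix of the induced shift.

**Lemma 2.** *Let $0\le\delta\le1/c$, and let $w(x)$ be the probability over $J$ that at most $\delta N$ neurons violate Eq. (1). For a small enough constant $\theta_2>0$, w.h.p.:*

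*(a) The sum of $w(x)$ over types farther than $\theta_2$ from all stationary laws is at most $e^{-\gamma N}$.*

*(b) The sum over types within $\theta_2$ of a given stationary law is at most*

$$\exp N\Big[\frac{\kappa^2}{2c}\operatorname{tr}R_0^2+Cc^{-2}+C\delta\ln\frac1\delta\Big].$$

*Proof.* We use $w(x)\le\sum_{|B|\le\delta N}\prod_{i\notin B}p(x_i^+|q_i)$.

(a) The function $p$ is continuous on the compact set of correlation matrices. Fix $\zeta>0$. By Eq. (A4), all but $O_\zeta(N/c)$ nodes satisfy $p(x_i^+|q_i)\le p(x_i^+|\bar q)+\zeta$. The exponent of type $\lambda$ is thus at most

$$H(\lambda)+\sum_a\lambda(a)\ln[p(a^+|\bar q)+\zeta],$$

up to a uniform error that vanishes as $c\to\infty$. This expression is continuous in $\lambda$. As $\zeta\downarrow0$ it decreases to $-D(\lambda^+\|p(\cdot|\bar q))$, which is negative unless $\lambda$ is stationary. By compactness, for small $\zeta$ it is uniformly negative at distance at least $\theta_2$ from the stationary laws.

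(b) Let $y$ be the restriction of $x$ to $T_0$. The set $F=\{i:x_i\notin\Omega_0\}$ has density $\rho\le C\theta_2$. Let $d_i$ count the neighbors of $i$ in $F$. We claim that, for a small constant $\rho_0$, every $i\notin F$ with $d_i\le\rho_0c$ satisfies

$$p(x_i^+|q_i(x))\le\tilde p(y_i,q_i(y))\,\big(1-\gamma\sqrt{d_i/c}\big). \tag{A7}$$

This is immediate if $d_i=0$, or if $i$ is not regular for $y$.

Otherwise, some identification $a^{t'}=sa^t$, with $t\in T_0$ and $s=\pm1$, fails on $vc$ neighbors, where $d_i/|T|\le vc\le d_i$. Divide all fields by $\sqrt c$. Then $sh^{t'}=h^t-2k$, where $k$ is the contribution of these neighbors to $h^t$.

The variable $k$ has variance $v$, and its covariances with the entries of $h=(h^{t''})_{t''\in T_0}$ are at most $v$ in modulus. So $k$ is a linear form in $h$ with coefficients $O(v)$, plus an independent Gaussian $k'$ of variance at least $v/2$. With probability at least $\gamma\sqrt v$, the following events occur together:

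- $h$ has the required signs, its entries have modulus at most 1, and $|h^t|\le\sqrt v$;
- $k'\operatorname{sgn}h^t\ge\sqrt v$.

In that case the constraints on $T_0$ hold, but the constraint at $t'$ fails. This proves Eq. (A7).

At most $|B|+|F|+|F|/\rho_0$ nodes are exempt or not covered by Eq. (A7), and each costs a constant factor. Hölder's inequality and Eq. (A5) give

$$\sum_i\sqrt{d_i/c}\ \ge\ \frac{(\sum_id_i)^{3/2}}{(c\sum_id_i^2)^{1/2}}\ \ge\ \frac{\rho N}{\sqrt{\rho+4/c}} .$$

Given $y$, the configuration $x$ is determined by $F$ and its values on $F$. Summing over these at fixed $\rho$ multiplies $\prod_i\tilde p(y_i,q_i(y))$ by at most

$$\exp\Big\{N\rho\Big[\ln\frac C\rho-\frac{\gamma}{\sqrt{\rho+4/c}}\Big]\Big\}.$$

For small $\theta_2$ and large $c$, the exponent is negative when $\rho\ge c^{-3}$, and it is at most $Nc^{-2}$ otherwise. The sum over $B$ costs $e^{CN\delta\ln(1/\delta)}$. Finally, by Eq. (A4), Lemma 1 applies to the sum over $y$. ∎

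*Proof of Theorem 2.* For $T=\mathbb Z_L$, shift invariance forces $\Omega_0=\{a:a^{t+d}=sa^t\text{ for all }t\}$, with $d|L$ and $s=\pm1$. The trace of $R_0^2$ counts, with signs, the pairs of classes fixed by a shift of two steps. It equals $1$ for $d=2$, $2s$ for $d=4$, and $0$ otherwise, so it is at most $\omega_L$. Lemma 2 gives Eq. (2) for $\mathbb E_JZ_L^\delta$, and Markov's inequality gives it for $Z_L^\delta$. ∎

## Appendix B: Lower bound on the annealed complexity

Take $T=\mathbb Z_4$, so that $\operatorname{tr}R^2=2$. Let $\mathcal X$ be the set of $x$ with $\|\lambda-U\|\le2/c$ and at most $N/c^2$ irregular nodes. Call $x\in\mathcal X$ a *solution* if it obeys Eq. (1), and let $Y$ count the solutions. Each has period exactly 4, because its overlaps are small. We show that w.h.p.

$$\bar Y:=\mathbb E_JY\ge\exp N[\kappa^2/c-Cc^{-2}]. \tag{B1}$$

Together with Theorem 2, this proves Theorem 1(i).

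### 1. A trial measure

Color the graph properly with colors $1,\dots,c+1$. Write $j\prec i$ if $j$ is a neighbor of $i$ with a lower color, and put

$$k_i(a)=\frac1c\sum_{j\prec i}u(a,x_j).$$

Replace $k_i$ by zero when $\max_a|k_i(a)|>1/3$. Then subtract the mean of this truncated function under independent uniform $x_j$, and call the result $\hat k_i$. By Hoeffding's inequality, the truncation has probability $O(e^{-\gamma c})$ under that law.

In order of increasing color, draw $x_i=a$ with probability $U(a)[1+\hat k_i(a)]$. This defines a law $\nu$ on $\Omega^N$.

Influence travels only along paths of monotone color, which have length at most $c$. Suppose that the neighborhood of $i$ of radius $c+2$ is a tree. By induction on the color, the predecessors of $i$ are independent and uniform, and $x_i$ is uniform. The successors of $i$ receive their other inputs from disjoint branches.

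Given $x_i=a$, the neighbors therefore have a bounded density relative to $U^{\otimes c}$. Up to $O(e^{-\gamma c})$ in total variation, it equals

$$\Big[1+\frac1c\sum_{j\prec i}u(a,x_j)\Big]\prod_{j\succ i}\Big[1+\frac{u(a,x_j)}c\Big].$$

Under this density, a product of components of the $z(x_j)$ in which $n$ indices $j$ occur exactly once has mean $O(c^{-n})$. Consequently, up to errors $O(c^{-2})$,

$$E[q_i|a]=\frac1c\sum_bU(b)u(a,b)z(b),\qquad E[q_iq_i^\top|a]=\frac{\mathbb 1}c ,$$

and the third and fourth moments are $O(c^{-2})$. Also, $|q_i|>\theta/2$ has probability $O(e^{-\gamma c})$.

Let $\tilde\psi_a$ be a smooth, compactly supported function equal to $\psi_a$ for $|q|\le\theta$. Equations (A2) and (A3) give

$$E\,\tilde\psi_{x_i}(q_i)=-\ln16+\frac{\|u\|^2}{2c}-\frac{\kappa^2m}{2c}+O(c^{-2}).$$

Next, expand $(1+\hat k)\ln(1+\hat k)$ to third order, with a fourth order remainder. A node with $n_i$ predecessors has conditional entropy $\ln16-n_i\|u\|^2/(2c^2)+O(c^{-2})$. Since $\sum_in_i=cN/2$, Eq. (A3) yields

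$$\frac1NE\Big[\sum_i\tilde\psi_{x_i}(q_i)-\ln\nu(x)\Big]=\frac{\kappa^2}c+O(c^{-2}).$$

The bracket is a sum of bounded terms with finite range of dependence, so Chebyshev's inequality applies. It applies equally to the type and to the number of nodes with $|q_i|>\theta/2$.

Let $\mathcal X_0$ be the set of $x$ with $\|\lambda-U\|\le1/c$ and at most $N/c^3$ such nodes. With $\nu$-probability at least $1/2$, $x$ lies in $\mathcal X_0$ and the bracket is at least $N(\kappa^2/c-Cc^{-2})$. Hence

$$\sum_{x\in\mathcal X_0}\exp\sum_i\tilde\psi_{x_i}(q_i)\ge\tfrac12\exp N[\kappa^2/c-Cc^{-2}]. \tag{B2}$$

### 2. Repairing the irregular nodes

At an irregular node $p$ may vanish, so we modify each $x\in\mathcal X_0$. Start with $V=V_0=\{i:|q_i|>\theta/2\}$.

By Eq. (A5) and Cauchy–Schwarz, any set of $n\le N/c$ nodes has at least $cn/5\ge4n$ neighbors. Hall's theorem therefore assigns four neighbors to each node of $V$, all distinct. Call their union $M$.

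While some node outside $V$ has more than $\theta c/10$ neighbors in $M$, add it to $V$. Then extend the assignment along augmenting paths, which keeps the old elements of $M$. By Eq. (A5), at most

$$\frac{5c|M|}{(\theta c/10)^2}\le\frac{|V|}2$$

nodes have that many neighbors in $M$. All the added nodes are among them, so $|V|\le2|V_0|$ throughout and the process stops.

Now give the four neighbors assigned to each $i\in V$ the four rows of a Hadamard matrix as trajectories. Nodes outside $V$ remain regular, so the new configuration lies in $\mathcal X$. At $i\in V$ the covariance of the fields lies between $4\cdot\mathbb 1$ and $4c\cdot\mathbb 1$. Integrating their density over a unit cube in the required orthant gives $p\ge\gamma c^{-2}$.

The sum in the exponent of Eq. (B2) changes by $O(|M|)$, with $|M|\le8N/c^3$. Each new configuration has at most $e^{CNc^{-3}\ln c}$ preimages. These losses are all $O(N/c^2)$ in the exponent, which proves Eq. (B1).

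## Appendix C: From the average to the typical sample

Fix a graph on which the conclusions of Appendices A and B hold.

### 1. Pairs of solutions

Regard a pair $(x,x')$ as one configuration, with $T$ made of two copies of $\mathbb Z_4$. Then $\operatorname{tr}R^2=4$. Call the pair *typical* if $\|\mu-U\otimes U\|\le c^{-1/2}$. Define

$$\tau=c^{-5/8},\qquad g_i^t(x)=\min\{1,\tau/|h_i^t(x)|\},\qquad o_i^t=\frac1c\sum_{j\in\partial i}x_j^tx_j'^t,$$

$$\xi_i=\sqrt c\sum_tg_i^t(x)g_i^t(x')|o_i^t|\ \le\ 4\sqrt c\,|q_i| .$$

Let $s(x)$ count the nodes with $\min_t|h_i^t(x)|\le\tau$. We need three sums:

- $Y_1$ is the number of ordered pairs of solutions that are not typical.
- $Y_2$ is the sum of $\exp\sum_i\xi_i$ over typical pairs of solutions.
- $Y_3$ is the sum of $e^{s(x)}$ over solutions.

We claim that

$$\mathbb E_JY_1\le\bar Y^2e^{-\gamma N/c},\qquad\mathbb E_JY_2\le\bar Y^2e^{CN/c^2},\qquad\mathbb E_JY_3\le\bar Ye^{CNc^{-9/8}}. \tag{C1}$$

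*First bound.* By Lemma 2(a), only types near stationary laws matter. Each member of the pair has a nearly uniform type, so the stationary law identifies no two times of the same copy.

If it identifies times of different copies, shift invariance identifies the two copies entirely. Then $\operatorname{tr}R_0^2=2$, and Lemma 2(b) gives the exponent $\kappa^2/c+O(c^{-2})$. If there is no identification, Lemma 1 gives at most $2\kappa^2/c-\gamma/c$ for pairs that are not typical. Comparing with Eq. (B1) proves the bound.

*Second bound.* The variable $\xi_i$ depends only on row $i$ of $J$. At a node that is regular for the pair, the two fields at time $t$ have correlation at most $1/2$. Their joint density is then at most a constant times that of two independent Gaussians of variance $2c$. Hence

$$\mathbb E_J\,g_i^t(x)g_i^t(x')\le C\,\frac{\tau^2\ln^2c}c\le c^{-2},$$

and so

$$\mathbb E_J(e^{\xi_i}-1)\le e^{4\sqrt c|q_i|}\,\mathbb E_J\xi_i\le4c^{-2}e^{5\sqrt c|q_i|}.$$

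At an irregular node the same final bound follows from $e^{\theta\sqrt c}\ge c^2$. The second part of Lemma 1 now applies.

*Third bound.* At a regular node $p\ge\gamma$, and a small field has probability $O(\tau/\sqrt c)$. The tilt therefore multiplies $p$ by $1+O(c^{-9/8})$. At the $N/c^2$ or fewer remaining nodes, it multiplies $p$ by at most $e$.

### 2. A set of favorable couplings

Equation (C1) gives $\mathbb E_JY^2\le\bar Y^2e^{C_1N/c^2}$ for some constant $C_1>0$. By the Paley–Zygmund inequality,

$$P(Y\ge\bar Y/2)\ge\tfrac14e^{-C_1N/c^2}.$$

Let $\mathcal A$ be the set of generic couplings for which $Y\ge\bar Y/2$ and each $Y_k$ is at most $e^{2C_1N/c^2}$ times its bound in Eq. (C1). Markov's inequality gives $P(\mathcal A)\ge\frac18e^{-C_1N/c^2}$.

For couplings in $\mathcal A$, let $\langle\cdot\rangle$ average over independent uniform solutions. Jensen's inequality gives

$$\langle s\rangle\le CNc^{-9/8},\qquad\Big\langle\sum_i\xi_i\Big\rangle\le CNc^{-2}. \tag{C2}$$

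In the second estimate, typical pairs contribute at most $\ln(1+Y_2/Y^2)$. The other pairs contribute at most $4\sqrt c\,NY_1/Y^2$, which tends to zero.

A 1-Lipschitz function of a standard Gaussian vector exceeds its median by $y$, or falls below it by $y$, with probability at most $e^{-y^2/2}$ each [16]. Apply this to the distance from $J$ to $\mathcal A$. The lower tail and the bound on $P(\mathcal A)$ show that its median is at most $C\sqrt N/c$. The upper tail then shows that w.h.p. there is $J^*\in\mathcal A$ with

$$W=J-J^*,\qquad\|W\|\le C\sqrt N/c. \tag{C3}$$

Since $\|J\|^2\sim cN$, this proves Theorem 1(iii).

### 3. Counting the violations

From here on, fields, solutions and averages refer to $J^*$. Let $v(x)$ count the neurons at which a solution $x$ violates Eq. (1) for the couplings $J$.

Write $W_i$ for row $i$ of $W$, and $X_i^t=(x_j^t)_{j\in\partial i}$. A violation at $(i,t)$ requires $|W_i\cdot X_i^t|\ge|h_i^t|$. If $i$ is not counted in $s(x)$, this implies $g_i^t|W_i\cdot X_i^t|\ge\tau$. With $\varsigma_i^t=\operatorname{sgn}(W_i\cdot X_i^t)$, Cauchy–Schwarz gives

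$$\tau\langle v-s\rangle\le\sum_{i,t}W_i\cdot\langle\varsigma_i^tg_i^tX_i^t\rangle\le2\|W\|\Big(\sum_{i,t}\big|\langle\varsigma_i^tg_i^tX_i^t\rangle\big|^2\Big)^{1/2}.$$

Each square is an average over two independent solutions, and is at most $c\langle g_i^t(x)g_i^t(x')|o_i^t|\rangle$. The last sum is therefore at most $\sqrt c\,\langle\sum_i\xi_i\rangle\le CNc^{-3/2}$.

With Eq. (C3), $\tau\langle v-s\rangle\le CNc^{-7/4}$. Dividing by $\tau$ and using Eq. (C2), we get $\langle v\rangle\le CNc^{-9/8}$.

At least half of the solutions thus have $v\le C_0Nc^{-9/8}$, with $C_0=2C$. Hence $Z_4^\delta\ge\bar Y/4$ for $\delta\ge C_0c^{-9/8}$. Together with Eq. (B1) and Theorem 2, this proves Theorem 1(ii). ∎

## Appendix D: Cycles of length four on trees

Split the tree into its two parity classes. It suffices to solve Eq. (1) for one class at even times and the other at odd times. The same solution, delayed by one step, then fills in the remaining times.

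A 4-periodic trajectory of node $i$ now consists of two values. We call their product $\sigma_i^t\sigma_i^{t+2}=\pm1$ its *mode*.

Root the tree. A node $j$ *supports* its parent $i$ if $\sigma_i^{t+1}J_{ij}\sigma_j^t>0$ at both times. We prove two statements by induction from the leaves.

(a) For every trajectory of $i$, the equations in the branch of $j$ have a solution.

(b) There is a mode $m_j$ such that, whenever $i$ has mode $m_j$, some solution supports $i$.

Assume both for the children $k$ of $j$, and define

$$M_m=\sum_{k:\,m_k=m}|J_{jk}|-\sum_{k:\,m_k=-m}|J_{jk}|,\qquad M_{-m}=-M_m .$$

If $j$ has any trajectory of mode $m$, the children's branches can be solved so that

$$\sigma_j^{t+1}\sum_kJ_{jk}\sigma_k^t\ge M_m$$

at both times. Put $w=|J_{ji}|$. By genericity $M_m+w\neq0$, so for each $m$ exactly one of the following cases occurs.

1. $M_m+w>0$. If $i$ has mode $m$, then $j$ can follow it, with $\sigma_j^{t+1}=\operatorname{sgn}(J_{ji})\sigma_i^t$.
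2. $M_{-m}-w>0$. Then $j$ can take any trajectory of mode $-m$, whatever $i$ does.

Taking $m$ to be the mode of $i$ proves (a).

For (b), take $m=\operatorname{sgn}(J_{ij}J_{ji})$. In case 1, let $i$ have mode $m$ and let $j$ follow it. Then

$$\sigma_i^{t+2}J_{ij}\sigma_j^{t+1}=m\,J_{ij}\operatorname{sgn}(J_{ji})>0,$$

so we can take $m_j=m$. In case 2, let $i$ have mode $-m$ and choose $\sigma_j^t=\operatorname{sgn}(J_{ij})\sigma_i^{t+1}$. This trajectory has mode $-m$ and supports $i$, so we can take $m_j=-m$.

At the root, one of $M_+$ and $M_-$ is positive. Any trajectory of that mode completes the solution and proves Theorem 3. ∎

## Appendix E: Motifs generating long cycles

Write the states as 0 and 1. Two nodes that copy each other can hold either constant value. The majority of such a constant and two other inputs, possibly negated, gives an AND or an OR gate. These rules hold on an open set of couplings, with the unused couplings close to zero.

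We construct trees $K_k$ of maximal degree at most 4. Each has an output node of degree at most 3, and an orbit of period dividing $2^k$ on which the output $s(t)$ equals 1 exactly for $t\equiv0,1\pmod{2^k}$. The tree $K_1$ is a constant pair.

Given $K_k$, add four gates:

$$
\begin{aligned}
v_+(t+1)&=v(t)\wedge\neg s(t), & v_-(t+1)&=\neg v(t)\wedge s(t),\\
v(t+1)&=v_+(t)\vee v_-(t), & o(t+1)&=v(t)\wedge s(t).
\end{aligned}
$$

Each of the three occurrences of $s$ comes from its own copy of $K_k$, and each gate has its own constant pair. The result is a tree in which $v$ has degree 4 and the other new gates have degree 3.

These rules give $v(t+2)=v(t)\oplus s(t)$. On the orbit with $v(0)=v(1)=1$, the gate $o$ transmits every second pulse of $s$. After a shift of time, this defines $K_{k+1}$ with output $o$. For $k\ge2$, the tree $K_k$ thus has a cycle of length exactly $2^k$.

Given $L$, choose $k\ge2$ with $2^k\nmid L$, and let $n$ be the number of nodes of $K_k$. An ER graph w.h.p. has linearly many components isomorphic to $K_k$. An RR graph with $c\ge4$ w.h.p. contains linearly many distant copies with tree-like neighborhoods.

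Independently and with positive probability, each copy has the required couplings, including nearly zero inputs from outside. In the RR case we also require each outside neighbor to be dominated by a node farther from the copy. W.h.p., at least $\gamma'N$ copies then evolve autonomously and have no effect on the rest, for some $\gamma'>0$.

The number of periodic points factorizes over these copies and the rest of the network. Put $L'=2^kL$. Each copy has at least one more point of period dividing $L'$ than of period dividing $L$, and has at most $2^n$ points in all. Therefore

$$Z_{L'}\ge(1+2^{-n})^{\gamma'N}Z_L .$$

The total number of cycles is at least $Z_{L'}/L'$, while $n_L\le Z_L$. This proves the first claim of Theorem 4.

An initial state can reach a cycle of length $L$ only if no copy starts on its cycle of length $2^k$. Such states form a fraction at most $(1-2^{-n})^{\gamma'N}$ of all configurations, which proves the second claim. ∎

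## References

[1] W. S. McCulloch and W. Pitts, Bull. Math. Biophys. **5**, 115 (1943).

[2] J. J. Hopfield, Proc. Natl. Acad. Sci. USA **79**, 2554 (1982).

[3] F. Tanaka and S. F. Edwards, J. Phys. F **10**, 2769 (1980).

[4] E. Goles and J. Olivos, Discrete Math. **30**, 187 (1980); E. Goles, Discrete Appl. Math. **13**, 97 (1986).

[5] U. Bastolla and G. Parisi, *Attractors in fully asymmetric neural networks*, arXiv:cond-mat/9708215.

[6] S. Hwang, V. Folli, E. Lanza, G. Parisi, G. Ruocco and F. Zamponi, *On the number of limit cycles in asymmetric neural networks*, arXiv:1810.09325.

[7] V. Folli, G. Gosti, M. Leonetti and G. Ruocco, *Effect of dilution in asymmetric recurrent neural networks*, arXiv:1805.03886.

[8] S. Hwang, E. Lanza, G. Parisi, J. Rocchi, G. Ruocco and F. Zamponi, *On the number of limit cycles in diluted neural networks*, arXiv:2001.00262.

[9] F. Behrens, B. Hudcová and L. Zdeborová, *Backtracking dynamical cavity method*, arXiv:2303.16536; C. Koller, F. Behrens and L. Zdeborová, *Counting and hardness-of-finding fixed points in cellular automata on random graphs*, arXiv:2406.01710.

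[10] S. Marcus, A. M. Turner, G. Bunin and B. Derrida, *Fixed points of Boolean networks with sparse connections*, arXiv:2603.01008.

[11] A. M. Frieze, Discrete Math. **81**, 171 (1990).

[12] Y. Dandi, D. Gamarnik and L. Zdeborová, *Maximally-stable local optima in random graphs and spin glasses*, arXiv:2305.03591.

[13] C. J. Kuhlman, H. S. Mortveit, D. Murrugarra and V. S. A. Kumar, *Bifurcations in Boolean networks*, arXiv:1108.2974.

[14] B. Bollobás, European J. Combin. **1**, 311 (1980).

[15] J. Friedman, Mem. Amer. Math. Soc. **195**, no. 910 (2008).

[16] M. Ledoux, *The Concentration of Measure Phenomenon* (American Mathematical Society, 2001).
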